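\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\FB}{FB}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\AAA}{\mathbb A}
\newcommand{\GG}{\mathbb G}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Iterated F-blowups and resolution of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

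\begin{abstract}
The $e$-th F-blowup of a variety of characteristic $p>0$ is the universal birational flattening of the $e$-th power of its Frobenius morphism. Yasuda asked whether an iteration of F-blowups leads to a smooth variety. We answer this question in the negative. For every $p$ and every $e\ge1$, the $e$-th F-blowup of the hypersurface $x_1\cdots x_6=y_1\cdots y_6$ has an affine chart isomorphic to the hypersurface itself. Hence no iteration resolves this singularity, whatever the exponents and whether or not one normalizes. There are such examples in every dimension $\ge 11$, including abelian quotient singularities in dimension $12$. In the positive direction, we prove that in any dimension every iteration of F-blowups becomes regular at the center of any given divisorial valuation. We deduce that every iteration of normalized F-blowups resolves every surface.
\end{abstract}
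\maketitle

\section*{Introduction}

\noindent Let $X$ be a variety over an algebraically closed field $k$ of characteristic $p>0$, and let $q=p^e$ with $e\ge1$. By a theorem of Kunz \cite{ku}, $X$ is smooth if and only if $\OO_X^{1/q}$ is a locally free $\OO_X$-module. The \emph{$e$-th F-blowup} $\FB_e(X)\to X$ is the universal birational modification on which this module becomes locally free modulo torsion. It was introduced by Yasuda \cite{ya} as a characteristic $p$ counterpart of the higher Nash blowups. It is canonical, it commutes with smooth morphisms, and it is an isomorphism exactly over the smooth locus. This makes it a natural candidate for a procedure of resolution of singularities.

For $e\gg0$, a single F-blowup resolves curves \cite{ya}, F-regular surface singularities \cite{h1}, and tame Gorenstein quotient singularities of dimension three \cite{ya}. In general one step is not enough. An F-blowup may be singular for a rational double point and non-normal for a simple elliptic singularity \cite{hsy, h2}. The F-blowup of a toric variety need not be normal either \cite{cmt, ya}; its exceptional locus has been studied recently in \cite{cdy, cky}. One is therefore led to repeat the construction. In \cite[Question 1.4]{ya}, Yasuda asked whether an iteration
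$$\FB_{e_1}(X),\quad \FB_{e_2}(\FB_{e_1}(X)),\quad \FB_{e_3}(\FB_{e_2}(\FB_{e_1}(X))),\ \dots$$
leads to a smooth variety. The answer is affirmative for curves \cite{ya}. Hara, Sawada and Yasuda \cite{hsy} showed that it is affirmative for rational surface singularities. To our knowledge, no counterexample has been found before, and the case of general surfaces has remained open even when one normalizes after each step.

In the first part of this paper we show that the answer is negative in every characteristic. Let $X$ be the hypersurface
$$x_1x_2x_3x_4x_5x_6=y_1y_2y_3y_4y_5y_6$$
in $\AAA^{12}$. We prove that for every $e\ge1$, the variety $\FB_e(X)$ contains an open subset isomorphic to $X$ (Theorem \ref{loop}). Thus no choice of the exponents $e_1,e_2,\dots$ resolves $X$. Normalizing does not help, because $X$ is a normal toric variety. It follows that the procedure fails in every dimension $\ge11$ (Corollary \ref{fail}). It also fails for the hypersurface $z^2=w_1\cdots w_{12}$, which is a tame abelian quotient singularity when $p$ is odd (Corollary \ref{quotient}).

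In the second part we examine what the iteration does achieve. We prove that, in any dimension and for any exponents, the center of a given divisorial valuation is a regular point after finitely many steps (Theorem \ref{divisorial}). This cannot be extended to all Abhyankar valuations (Example \ref{abhyankar}). As an application, we show that every surface is resolved by every iteration of normalized F-blowups (Theorem \ref{surface}). This is the analogue for F-blowups of Spivakovsky's theorem on normalized Nash blowups in characteristic zero \cite{sp}. We do not settle Yasuda's question in dimensions $3$ to $10$, nor for surfaces without normalization.

The idea of disproving termination by a toric chart isomorphic to the original variety is due to Castillo, Duarte, Leyton-\'Alvarez and Liendo \cite{cdll}, who used it for Nash blowups; see also \cite{lpr}. For F-blowups there is the additional difficulty that the exponent may be chosen anew at each step. We overcome it by working with hypersurfaces whose F-blowups do not depend on $e$. For these the problem reduces to comparing subset sums, and all comparisons follow from a single chain of inequalities. The positive results rest on the observation that Frobenius is flat on the union of the local rings along an infinite iteration. For surfaces we then reduce to sandwiched singularities, as Hironaka \cite{hi} did for Nash blowups, and finish by \cite{hsy}.

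There are three sections. Section 1 describes the F-blowups of two families of toric hypersurfaces. Section 2 constructs the counterexamples. Section 3, whose theorems are independent of the first two sections, treats divisorial valuations and surfaces.

Varieties are integral, and a \emph{modification} is a proper birational morphism of varieties. Our general references for commutative algebra are \cite{ma, zs}.

\section{F-blowups of toric hypersurfaces}

\noindent A modification $f:Y\to X$ is said to \emph{flatten} a coherent sheaf $\mathcal M$ on $X$ if $f^*\mathcal M/\text{torsion}$ is locally free. The F-blowup $\FB_e(X)\to X$ is characterized by the property that $f$ flattens $\OO_X^{1/q}$ if and only if $f$ factors through $\FB_e(X)$. We shall use the following facts from \cite[Section 2]{ya}. The morphism $\FB_e(X)\to X$ is projective, and it is an isomorphism over the smooth locus. If $U\to X$ is a smooth morphism of varieties, for instance an open immersion, then
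\begin{equation}\label{base}
\FB_e(U)\cong \FB_e(X)\times_XU.
\end{equation}

Let $M$ be a lattice and $\Gamma\subset M$ a finitely generated monoid which generates $M$ as a group. We write $\chi^\gamma$ for the monomial with exponent $\gamma$, and we put $X=\Spec k[\Gamma]$. For a finite set $D\subset M$ with $D=-D$, let $\Bl_D(X)$ denote the blow-up of $X$ along the fractional ideal
$$\prod_{\gamma\in D}(1,\chi^\gamma).$$
A product of nonzero fractional ideals is invertible if and only if each factor is invertible. Hence a modification $Y\to X$ factors through $\Bl_D(X)$ if and only if
\begin{equation}\label{compare}
\chi^\gamma\in\OO_{Y,y}\ \text{ or }\ \chi^{-\gamma}\in\OO_{Y,y}\quad\text{for all $\gamma\in D$ and $y\in Y$.}
\end{equation}
Open subsets of $\Bl_D(X)$ can be recognized as follows.

\begin{Lemma}\label{chart}
Let $\Gamma'\subset M$ be a monoid generated by elements of $D$. Assume that $\Gamma\subseteq\Gamma'$ and $D\subset\Gamma'\cup(-\Gamma')$. Then $\Spec k[\Gamma']$ is an open subset of $\Bl_D(X)$.
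\end{Lemma}

\begin{proof}
For each $\gamma\in D$ choose a sign $\varepsilon_\gamma$ with $\varepsilon_\gamma\gamma\in\Gamma'$. Consider the product of the monomials $\chi^\gamma$ with $\varepsilon_\gamma=-1$. It is one of the generators of the fractional ideal above. The corresponding affine chart of the blow-up is $\Spec k[\Gamma'']$, where
$$\Gamma''=\Gamma+\sum_{\gamma\in D}\NN\,\varepsilon_\gamma\gamma\subseteq\Gamma'.$$
If $\gamma\in D$ is a generator of $\Gamma'$, then $\gamma\in\Gamma''$ or $-\gamma\in\Gamma''$. So $k[\Gamma']$ is obtained from $k[\Gamma'']$ by inverting finitely many monomials.
\end{proof}

For toric varieties, the F-blowup is computed from the grading of the Frobenius module, as in \cite[Section 3]{ya}. Since $k$ is perfect, we have
\begin{equation}\label{grading}
k[\Gamma]^{1/q}=k[\tfrac1q\Gamma]=\bigoplus_{C\in\frac1qM/M}R_C,
\end{equation}
where $R_C$ is spanned by the monomials with exponents in $C\cap\frac1q\Gamma$. Each $R_C$ is isomorphic to a fractional ideal of $k[\Gamma]$. A modification flattens $k[\Gamma]^{1/q}$ if and only if it makes all these fractional ideals invertible.

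Now let $r,s\ge1$. Let $M$ be the lattice with generators $\xi_1,\dots,\xi_r,\eta_1,\dots,\eta_s$ and the single relation
$$\xi_1+\dots+\xi_r=\eta_1+\dots+\eta_s,$$
and let $\Gamma$ be the monoid generated by the $\xi_i$ and $\eta_j$. With $x_i=\chi^{\xi_i}$ and $y_j=\chi^{\eta_j}$, the variety $\Spec k[\Gamma]$ is the hypersurface
$$X_{r,s}=\{x_1\cdots x_r=y_1\cdots y_s\}\subset\AAA^{r+s}.$$
For $A\subseteq\{1,\dots,r\}$ and $B\subseteq\{1,\dots,s\}$ we put $\xi_A=\sum_{i\in A}\xi_i$ and $\eta_B=\sum_{j\in B}\eta_j$. Let
\begin{equation}\label{D}
D=\{\xi_A-\eta_B \mid A\subseteq\{1,\dots,r\},\ B\subseteq\{1,\dots,s\}\}.
\end{equation}
Replacing $A$ and $B$ by their complements changes the sign of $\xi_A-\eta_B$. In particular, $D=-D$.

\begin{Proposition}\label{binomial}
We have $\FB_e(X_{r,s})=\Bl_D(X_{r,s})$ for every $e\ge1$.
\end{Proposition}

\begin{proof}
Represent a class $C\in\frac1qM/M$ by $\sum\alpha_i\xi_i+\sum\beta_j\eta_j$ with $\alpha_i,\beta_j\in\frac1q\ZZ$. The vectors of $(\frac1q\ZZ)^{r+s}$ which represent elements of $C$ are those congruent modulo $\ZZ^{r+s}$ to
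$$(\alpha_1+t,\dots,\alpha_r+t,\beta_1-t,\dots,\beta_s-t)$$
for some $t\in\frac1q\ZZ$. Write $\langle\ \rangle$ for the fractional part. Then $R_C$ is generated by the monomials
$$m_t=\prod_ix_i^{\langle\alpha_i+t\rangle}\prod_jy_j^{\langle\beta_j-t\rangle},\qquad t\in\tfrac1q\ZZ/\ZZ.$$
If $t$ increases by $\delta\in\frac1q\ZZ$ with $0<\delta<1$, the exponent of $x_i$ changes by $\delta$ or $\delta-1$, and that of $y_j$ changes by $-\delta$ or $1-\delta$. Since $(x_1\cdots x_r)^\delta=(y_1\cdots y_s)^\delta$, we get
$$m_t/m_{t+\delta}=\chi^{\xi_A-\eta_B}$$
for some $A$ and $B$.

Suppose that a modification $Y\to X_{r,s}$ satisfies (\ref{compare}). Over each local ring of $Y$, any two of the $m_t$ are then comparable under divisibility, so one of them divides all the others. Hence every $R_C$ becomes invertible on $Y$.

For the converse it suffices to show that every fractional ideal $(1,\chi^{\xi_A-\eta_B})$ is isomorphic to some $R_C$. Given $A$ and $B$, put
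$$\alpha_i=\begin{cases}-1/q&\text{if } i\in A,\\-2/q&\text{if } i\notin A,\end{cases}\qquad
\beta_j=\begin{cases}0&\text{if } j\in B,\\1/q&\text{if } j\notin B.\end{cases}$$
We have $m_t/m_{t+1/q}=\chi^{\xi_{A_t}-\eta_{B_t}}$, where
$$A_t=\{i\mid\alpha_i+t+1/q\in\ZZ\},\qquad B_t=\{j\mid\beta_j-t\in\ZZ\}.$$
The pair $(A_t,B_t)$ equals $(A,B)$ for $t=0$, and it equals the pair of complements for $t=1/q$. Both sets are empty for all other $t\in\frac1q\ZZ/\ZZ$. Therefore $m_t=m_0$ for $t\ne1/q$. So $R_C$ is generated by $m_{1/q}$ and $m_0=m_{1/q}\chi^{\xi_A-\eta_B}$, as required.

We have shown that $\FB_e(X_{r,s})$ and $\Bl_D(X_{r,s})$ have the same universal property.
\end{proof}

The second family is simpler. Let $\one=(1,\dots,1)\in\ZZ^n$, and put
$$N=\ZZ^n+\ZZ\cdot\tfrac12\one,\qquad \Delta=N\cap\RR^n_{\ge0}.$$
The monoid $\Delta$ is generated by the unit vectors and $\frac12\one$. Hence $\Spec k[\Delta]$ is the hypersurface
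$$Z_n=\{z^2=w_1\cdots w_n\}\subset\AAA^{n+1}.$$
Let $E\subset N$ be the set of the $2^n$ vectors $(\pm\frac12,\dots,\pm\frac12)$.

\begin{Proposition}\label{double}
We have $\FB_e(Z_n)=\Bl_E(Z_n)$ for every $e\ge1$.
\end{Proposition}

\begin{proof}
A class $C\in\frac1qN/N$ is the union of two cosets $\alpha+\ZZ^n$ and $\alpha+\frac12\one+\ZZ^n$. So $R_C$ is generated by the two monomials with exponents $\langle\alpha\rangle$ and $\langle\alpha+\frac12\one\rangle$, where fractional parts are taken in each coordinate. The difference $\langle\alpha+\frac12\one\rangle-\langle\alpha\rangle$ lies in $E$, and its $i$-th coordinate is negative exactly when $\langle\alpha_i\rangle\ge\frac12$. Taking $\alpha_i\in\{0,-1/q\}$ we obtain every element of $E$. Thus the summands in (\ref{grading}) are, up to isomorphism, exactly the fractional ideals $(1,\chi^\gamma)$ with $\gamma\in E$.
\end{proof}

\section{Singularities which survive all F-blowups}

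\noindent Throughout this section we take $r=s=6$, and $M$, $\Gamma$, $D$ are as in (\ref{D}). The variety $X_{6,6}$ has dimension $11$. Its singular points are those at which at least two of the $x_i$ and at least two of the $y_j$ vanish. So it is a hypersurface whose singular locus has codimension $3$, and therefore it is normal.

We shall find a copy of $\Gamma$ which satisfies the hypotheses of Lemma \ref{chart}. Put
$$a=\eta_1,\quad b=\xi_6,\quad c=\eta_2,\quad d=\eta_3,\quad f=\eta_4,\quad g=\eta_5,$$
$$h=a+c+d+f+g,\qquad t_i=h-\xi_i\quad(i=1,\dots,5).$$
Let $\Gamma'\subset M$ be the monoid generated by the following twelve elements:
\begin{align*}
u_1&=b-a, & v_1&=t_3-(b+c+d),\\
u_2&=c-b, & v_2&=f-t_3,\\
u_3&=t_1-d, & v_3&=t_4-f,\\
u_4&=(a+b)-t_1, & v_4&=g-t_4,\\
u_5&=t_2-(b+c), & v_5&=t_5-g,\\
u_6&=(a+d)-t_2, & v_6&=(a+b+c+d)-t_5.
\end{align*}
Adding up each column, we get
\begin{equation}\label{relation}
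u_1+\dots+u_6=a=v_1+\dots+v_6.
\end{equation}

We write $\gamma\preceq\gamma'$ if $\gamma'-\gamma\in\Gamma'$. This relation is reflexive, transitive and compatible with addition. Two elements $\gamma,\gamma'$ are \emph{comparable} if $\gamma\preceq\gamma'$ or $\gamma'\preceq\gamma$. By a \emph{subset sum} we mean the sum of a subset of $\{a,b,c,d,f,g\}$.

\begin{Lemma}\label{order}
The following statements hold.\par
{\rm (i)} There is a chain
\begin{align*}
0&\preceq a\preceq b\preceq c\preceq d\preceq t_1\preceq a+b\preceq a+c\preceq b+c\preceq t_2\preceq a+d\\
&\preceq b+d\preceq c+d\preceq a+b+c\preceq a+b+d\preceq a+c+d\preceq b+c+d\\
&\preceq t_3\preceq f\preceq t_4\preceq g\preceq t_5\preceq a+b+c+d.
\end{align*}\par
{\rm (ii)} Each of $b,t_1,\dots,t_5$ is comparable with every subset sum.\par
{\rm (iii)} We have $t_i\preceq h$ for all $i$, and $t_i+t_j\preceq h$ for all $i\ne j$.
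\end{Lemma}

\begin{proof}
(i) The difference of two consecutive terms is either one of the $u_i,v_j$, or one of the three elements
$$a=u_1+\dots+u_6,\qquad d-c=u_1+u_5+u_6,\qquad a+b-d=u_3+u_4.$$

(ii) The chain contains $f$, $g$, and all sixteen sums of subsets of $\{a,b,c,d\}$. Any other subset sum $\sigma$ involves $f$ or $g$ and at least one further summand. Since $0\preceq a\preceq b\preceq c\preceq d\preceq f\preceq g$, we get
$$\sigma\succeq a+f\succeq a+b+c+d.$$
So $\sigma$ lies above the whole chain.

(iii) For $i\ne j$ it follows from (i) that
$$t_i\preceq t_i+t_j\preceq t_4+t_5\preceq g+(a+b+c+d)\preceq g+a+f+c+d=h.\qedhere$$
\end{proof}

\begin{Proposition}\label{monoid}
The monoid $\Gamma'$ has the following properties.\par
{\rm (i)} The elements $u_i,v_j$ belong to $D$.\par
{\rm (ii)} $D\subset\Gamma'\cup(-\Gamma')$.\par
{\rm (iii)} $\Gamma\subseteq\Gamma'$.\par
{\rm (iv)} There is an automorphism $\psi$ of $M$ with $\psi(\Gamma)=\Gamma'$.
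\end{Proposition}

\begin{proof}
By Lemma \ref{order}, the elements $\eta_1,\dots,\eta_5$, $\xi_6$ and $\xi_i=h-t_i$ for $i\le5$ belong to $\Gamma'$.

Up to sign, every element of $D$ has the form $\xi_A-\eta_B$ with $6\notin B$. For such $B$, both $\eta_B$ and $h-\eta_B$ are sums of subsets of $\{a,c,d,f,g\}$. We distinguish three cases according to the set $A'=A\setminus\{6\}$.

If $A'=\emptyset$, then $\xi_A-\eta_B=b-\sigma$, where $\sigma=\eta_B$ if $6\in A$ and $\sigma=\eta_B+b$ if $6\notin A$.

If $A'=\{i\}$, then $\xi_A-\eta_B=\sigma-t_i$, where $\sigma=(h-\eta_B)+b$ if $6\in A$ and $\sigma=h-\eta_B$ if $6\notin A$.

If $A'$ contains two indices $i\ne j$, then $\xi_A\succeq\xi_i+\xi_j$ and $\eta_B\preceq h$. By Lemma \ref{order}(iii),
\begin{equation}\label{far}
\xi_A-\eta_B\succeq\xi_i+\xi_j-h=h-t_i-t_j\succeq0.
\end{equation}

In the first two cases $\sigma$ is a subset sum, and every subset sum occurs. So $D$ contains $\pm(b-\sigma)$ and $\pm(t_i-\sigma)$ for all subset sums $\sigma$. The $u_i,v_j$ are of this form, which proves (i). Statement (ii) follows from Lemma \ref{order}(ii) in the first two cases and from (\ref{far}) in the third.

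Taking $A=\{1,\dots,6\}$ and $B=\{1,\dots,5\}$ in (\ref{far}) gives $\eta_6\in\Gamma'$. We have already seen that the other generators of $\Gamma$ lie in $\Gamma'$, so (iii) holds.

By (\ref{relation}), there is an endomorphism $\psi$ of $M$ with $\psi(\xi_i)=u_i$ and $\psi(\eta_j)=v_j$. It maps $\Gamma$ onto $\Gamma'$. By (iii), its image contains $\Gamma$, so $\psi$ is surjective. A surjective endomorphism of a lattice is an automorphism, which proves (iv).
\end{proof}

We can now prove the main result.

\begin{Theorem}\label{loop}
For every prime $p$ and every $e\ge1$, the F-blowup $\FB_e(X_{6,6})$ contains an open subset isomorphic to $X_{6,6}$.
\end{Theorem}

\begin{proof}
By Proposition \ref{binomial} we have $\FB_e(X_{6,6})=\Bl_D(X_{6,6})$. By Proposition \ref{monoid}(i)--(iii) and Lemma \ref{chart}, this variety contains $\Spec k[\Gamma']$ as an open subset. By Proposition \ref{monoid}(iv), $k[\Gamma']\cong k[\Gamma]$.
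\end{proof}

\begin{Remark}
In terms of the original variables, the coordinates $\chi^{u_1},\dots,\chi^{u_6}$ of the chart are
$$\frac{x_6}{y_1},\quad\frac{y_2}{x_6},\quad\frac{y_1y_2y_4y_5}{x_1},\quad\frac{x_1x_6}{y_2y_3y_4y_5},\quad\frac{y_1y_3y_4y_5}{x_2x_6},\quad\frac{x_2}{y_2y_4y_5},$$
and the coordinates $\chi^{v_1},\dots,\chi^{v_6}$ are
$$\frac{y_1y_4y_5}{x_3x_6},\quad\frac{x_3}{y_1y_2y_3y_5},\quad\frac{y_1y_2y_3y_5}{x_4},\quad\frac{x_4}{y_1y_2y_3y_4},\quad\frac{y_1y_2y_3y_4}{x_5},\quad\frac{x_5x_6}{y_4y_5}.$$
The product of each row is $y_1$. All twelve monomials have degree $1$ for the grading in which $x_1,\dots,x_6$ have degrees $71,67,56,54,52,7$ and $y_1,\dots,y_6$ have degrees $6,8,11,28,30,224$.
\end{Remark}

By an \emph{iteration of F-blowups} of a variety $X$ we mean a sequence
$$X=X_0\longleftarrow X_1\longleftarrow X_2\longleftarrow\cdots$$
in which each $X_n$ with $n\ge1$ is either $\FB_{e_n}(X_{n-1})$ or its normalization, for some $e_n\ge1$. Theorem \ref{loop} gives a negative answer to Yasuda's question for all such sequences at once.

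\begin{Corollary}\label{fail}
Let $T$ be a smooth variety, and let $X$ be a variety which contains an open subset isomorphic to $X_{6,6}\times T$. Then every member of every iteration of F-blowups of $X$ contains such an open subset. In particular, in every dimension $\ge11$ there are affine varieties and projective varieties which are not resolved by any iteration of F-blowups.
\end{Corollary}

\begin{proof}
By (\ref{base}), $\FB_e(X)$ contains $\FB_e(X_{6,6})\times T$ as an open subset. By Theorem \ref{loop} it therefore contains $X_{6,6}\times T$. This open subset is normal, so it is not changed by normalization. The first statement follows by induction. For the second, take $X_{6,6}\times\AAA^m$ and its projective closure.
\end{proof}

The procedure also fails for quotient singularities. If $p$ is odd, then $Z_n=\AAA^n/G$, where $G\cong(\ZZ/2)^{n-1}$ is the group of diagonal matrices with entries $\pm1$ and determinant $1$.

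\begin{Corollary}\label{quotient}
For every prime $p$ and every $e\ge1$, the F-blowup $\FB_e(Z_{12})$ contains an open subset isomorphic to $X_{6,6}\times\GG_m$. Hence no iteration of F-blowups resolves $Z_{12}$.
\end{Corollary}

\begin{proof}
Let $\theta\in E$ be the vector whose first six coordinates are $\frac12$ and whose last six coordinates are $-\frac12$. Then $N=\ZZ^{12}+\ZZ\theta$ and $\ZZ^{12}\cap\ZZ\theta=\ZZ\cdot2\theta$. So there is a surjection $\pi:N\to M$ with kernel $\ZZ\theta$ which sends the unit vectors to $\xi_1,\dots,\xi_6,\eta_1,\dots,\eta_6$.

The elements of $E$ are obtained from $\theta$ by subtracting some of the first six unit vectors and adding some of the last six. Hence $\pi(E)=D$. Moreover, $\pi(\Delta)=\Gamma$, because $\pi(\frac12\one)=\eta_1+\dots+\eta_6$.

Put $\Delta'=\pi^{-1}(\Gamma')$. By Proposition \ref{monoid}, we have $\Delta\subseteq\Delta'$ and $E\subset\Delta'\cup(-\Delta')$. The monoid $\Delta'$ is generated by $\pm\theta$ and by lifts to $E$ of the $u_i,v_j$. By Lemma \ref{chart} and Proposition \ref{double}, $\Spec k[\Delta']$ is open in $\FB_e(Z_{12})$. Since $\pi$ splits, $\Delta'\cong\Gamma'\times\ZZ\cong\Gamma\times\ZZ$. This proves the first statement. The open subset just found is normal, so the second statement follows from Corollary \ref{fail}.
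\end{proof}

\section{Divisorial valuations and surfaces}

\noindent Let $X$ be any variety, with function field $K$, and let $X=X_0\leftarrow X_1\leftarrow\cdots$ be an iteration of F-blowups. Choose points $x_n\in X_n$ such that $x_n$ maps to $x_{n-1}$. The local rings $R_n=\OO_{X_n,x_n}$ form a chain of subrings of $K$, each dominating the previous one. Their union
$$R=\bigcup_nR_n$$
is a local domain, which need not be noetherian. We denote its maximal ideal by $\mm$ and its residue field by $\kappa$. For an ideal $J$ and a power $Q$ of $p$, we write $J^{[Q]}$ for the ideal generated by the $Q$-th powers of the elements of $J$.

The following lemma is the only property of the iteration needed for divisorial valuations.

\begin{Lemma}\label{flat}
There is a power $q>1$ of $p$ such that $R^{1/q}$ is flat over $R$.
\end{Lemma}

\begin{proof}
Put $q_n=p^{e_n}$, and let $L_n$ be the $R_n$-submodule of $K^{1/q_n}$ generated by $R_{n-1}^{1/q_n}$. This is the stalk at $x_n$ of the pull-back of $\OO_{X_{n-1}}^{1/q_n}$ modulo torsion. Hence $L_n$ is a free $R_n$-module.

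Choose an infinite set of indices on which $q_n$ is either constant or strictly increasing. For $n<n'$ in this set we have
$$L_n\subseteq R_n^{1/q_n}\subseteq L_{n'}.$$
The union $L$ of these modules is the direct limit of the free $R$-modules $L_n\otimes_{R_n}R$. So it is flat over $R$.

If $q_n=q$ is constant, then $L=R^{1/q}$ and we are done. Otherwise $L=R^{1/p^\infty}$. Taking $p$-th roots, we see that $L$ is flat over $R^{1/p}$ as well. It is faithfully flat over $R^{1/p}$, because the inclusion is local. Since $L$ is flat over $R$, it follows that $R^{1/p}$ is flat over $R$.
\end{proof}

Recall that a valuation $v$ of $K/k$ is \emph{divisorial} if it is nontrivial and its residue field $\kappa(v)$ has transcendence degree $\dim X-1$ over $k$. Such a valuation is discrete of rank one, and $\kappa(v)$ is finitely generated over $k$ \cite[Ch.~VI, \S14]{zs}. We normalize $v$ so that its value group is $\ZZ$.

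\begin{Lemma}\label{length}
Assume that $R$ is dominated by a divisorial valuation $v$. Let $q$ be as in Lemma \ref{flat}, and put $\rho=\dim X-\operatorname{trdeg}_k\kappa$. Then\par
{\rm (i)} $\ell(R/\mm^{[Q]})=Q^\rho$ for every power $Q$ of $q$,\par
{\rm (ii)} $R$ is integrally closed.
\end{Lemma}

\begin{proof}
(i) The field $\kappa$ is a subfield of $\kappa(v)$, so it is finitely generated over $k$. Put $\tau=\operatorname{trdeg}_k\kappa$. Then $[\kappa^{1/q}:\kappa]=q^\tau$ and $[K^{1/q}:K]=q^{\dim X}$.

Elements of a flat module over a local ring are linearly independent if their residues are \cite[Theorem 7.10]{ma}. With $\lambda=\ell(R/\mm^{[q]})$, this gives
$$q^\tau\lambda=\dim_\kappa(R^{1/q}/\mm R^{1/q})\le q^{\dim X}.$$
Thus $\lambda\le q^\rho$. The $q$-th power map of $R$ is flat. Base change of a composition series along this map shows that $\ell(R/J^{[q]})=\lambda\,\ell(R/J)$ for every ideal $J$ of finite colength. Hence
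\begin{equation}\label{power}
\ell(R/\mm^{[q^j]})=\lambda^j\quad\text{for all } j\ge0.
\end{equation}

It remains to show that $\lambda\ge q^\rho$. Let $I_i=\{\varphi\in R\mid v(\varphi)\ge i\}$ and $\gr_vR=\bigoplus_{i\ge0}I_i/I_{i+1}$. This is a graded subring of the associated graded ring $\kappa(v)[T]$ of the valuation ring, and its part of degree zero is $\kappa$. Since $K$ is the fraction field of $R$, the fraction field of $\gr_vR$ is $\kappa(v)(T)$. This field has transcendence degree $\rho$ over $\kappa$. So there are $\varphi_1,\dots,\varphi_\rho\in\mm$ whose initial forms are algebraically independent over $\kappa$.

Counting the monomials in these initial forms of degree less than $Q$, we find a constant $C>0$ with $\ell(R/I_Q)\ge CQ^\rho$ for all $Q\ge1$. If $Q$ is a power of $q$, then $\mm^{[Q]}\subseteq I_Q$. By (\ref{power}) we get $\lambda^j\ge Cq^{j\rho}$ for all $j$. Hence $\lambda\ge q^\rho$.

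(ii) Let $\varphi\in K$ be integral over $R$. There is a nonzero $\omega\in R$ with $\omega R[\varphi]\subseteq R$. Suppose that $\varphi\notin R$, so that $(R:_R\varphi)\subseteq\mm$. By flatness, for every power $Q$ of $q$ we have
$$\omega\in(R:_R\varphi^Q)=(R:_R\varphi)^{[Q]}\subseteq\mm^{[Q]}.$$
Then $v(\omega)\ge Q$ for all such $Q$, which is impossible.
\end{proof}

By Kunz's numerical criterion \cite[Theorem 3.3]{ku}, a noetherian local ring $(A,\nn)$ of characteristic $p$ is regular if $\ell(A/\nn^{[q]})=q^{\dim A}$ for some $q=p^e>1$. We cannot apply it to $R$ directly, but we can apply it to a suitable subring.

\begin{Theorem}\label{divisorial}
Let $X$ be a variety of any dimension, and let $v$ be a divisorial valuation of its function field which has a center on $X$. For every iteration of F-blowups of $X$, the center of $v$ on $X_n$ is a regular point for all $n\gg0$.
\end{Theorem}

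\begin{proof}
Let $x_n$ be the center of $v$ on $X_n$, and let $R$, $q$, $\rho$ be as above. Throughout the proof, $Q$ and $Q'$ denote powers of $q$.

Since $\kappa$ is finitely generated over $k$, it is the residue field of $R_n$ for $n\gg0$. The ring $R/\mm^{[q]}$ has finite length, so it is a finite module over such an $R_n$. After increasing $n$, we may therefore assume that $R_n\to R/\mm^{[q]}$ is surjective.

By Lemma \ref{length}(ii), $R$ contains the normalization of $R_n$. Let $(A,\nn)$ be the localization of this normalization at the contraction of $\mm$. Then $R_n\subseteq A\subseteq R$. The ring $A$ is normal and essentially of finite type over $k$, and it has residue field $\kappa$ and dimension $\rho$. By Zariski's theorem on analytic normality \cite[Ch.~VIII, \S13]{zs}, its completion $\hat A$ is a domain. We claim that
\begin{equation}\label{iso}
A/\nn^{[Q]}\longrightarrow R/\mm^{[Q]}\ \text{ is an isomorphism for all } Q.
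\end{equation}

Since $\mm^{[q]}\subseteq\mm^2$, the map $A\to R/\mm^2$ is surjective. As $R/\mm^{[Q]}$ is artinian, it follows that $A\to R/\mm^{[Q]}$ is surjective for every $Q$. Let $J_Q$ be the kernel of the induced surjection $\hat A\to R/\mm^{[Q]}$, and put $P=\bigcap_QJ_Q$. For $Q'\ge Q$, the image of $\nn\hat A$ in $R/\mm^{[Q']}$ is the maximal ideal. Hence
$$J_Q=\nn^{[Q]}\hat A+J_{Q'}.$$
By Chevalley's theorem \cite[Ch.~VIII, \S5]{zs}, applied to $\hat A/P$, we have $J_{Q'}\subseteq P+\nn^{[Q]}\hat A$ for $Q'\gg Q$. Therefore $J_Q=P+\nn^{[Q]}\hat A$.

By Lemma \ref{length}(i), this ideal has colength $Q^\rho$ for all $Q$. It follows that $\dim\hat A/P=\rho$. Since $\hat A$ is a domain of dimension $\rho$, we get $P=0$. This proves (\ref{iso}).

In particular, $\ell(A/\nn^{[q]})=q^{\dim A}$, so $A$ is regular by Kunz's criterion.

Next we show that $A=R$. Write an element of $R$ as $\alpha/\beta$ with $\alpha,\beta\in A$. Then $\alpha\in\beta R$, and (\ref{iso}) gives $\alpha\in\beta A+\nn^{[Q]}$ for all $Q$. By Krull's intersection theorem, $\alpha\in\beta A$.

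Thus $R$ is regular, and it is a localization of a finitely generated $k$-algebra. This algebra is contained in $R_{n'}$ for $n'\gg0$. Since $R$ dominates $R_{n'}$, we conclude that $R_{n'}=R$ for $n'\gg0$.
\end{proof}

Divisorial valuations are Abhyankar valuations. The following example shows that Theorem \ref{divisorial} does not hold for all Abhyankar valuations.

\begin{Example}\label{abhyankar}
Let $X=X_{6,6}$, let $\psi$ be as in Proposition \ref{monoid}, and put $\Gamma_n=\psi^n(\Gamma)$. Then $\Gamma_0\subseteq\Gamma_1\subseteq\cdots$. By the proof of Theorem \ref{loop} and induction, $\Spec k[\Gamma_n]$ is open in $X_n$ for every iteration of F-blowups. The union of the $\Gamma_n$ has no invertible element other than $0$. Hence there is a total group order on $M$ in which all nonzero elements of the union are positive. The corresponding monomial valuation has value group $M$ of rank $11=\dim X$, so it is an Abhyankar valuation. Its center on $X_n$ is the vertex of $\Spec k[\Gamma_n]\cong X_{6,6}$, which is singular.
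\end{Example}

For normal surfaces, Theorem \ref{divisorial} forces the ring $R$ to be a valuation ring whenever all the points $x_n$ are singular. This reduces the problem to rational singularities, where we can use the following result of Hara, Sawada and Yasuda.

\begin{Theorem}\label{rational}\cite[Proposition 3.2 and Corollary 3.3]{hsy}
Let $(X,x)$ be a rational surface singularity whose minimal resolution has $s$ exceptional curves. Then every F-blowup of $(X,x)$ is normal and has only rational singularities. Any $s$ successive F-blowups with positive exponents yield the minimal resolution.
\end{Theorem}

\begin{Theorem}\label{surface}
Let $X=X_0$ be a surface, and let $e_1,e_2,\dots$ be any positive integers. For $n\ge1$, let $X_n$ be the normalization of $\FB_{e_n}(X_{n-1})$. Then $X_n$ is smooth for all $n\gg0$.
\end{Theorem}

\begin{proof}
For $n\ge1$, the singular locus of $X_n$ is finite. It is mapped into the singular locus of $X_{n-1}$. Suppose that no $X_n$ is smooth. An inverse limit of nonempty finite sets is nonempty, so there are singular closed points $x_n\in X_n$ such that $x_n$ maps to $x_{n-1}$. The corresponding ring $R$ is integrally closed and has residue field $k$.

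We first show that $R$ is a valuation ring. If not, there is a nonzero $\varphi\in K$ with $\varphi\notin R$ and $\varphi^{-1}\notin R$. By Seidenberg's lemma \cite[Theorem 67]{ka}, every polynomial over the integrally closed local domain $R$ which vanishes at $\varphi$ has all its coefficients in $\mm$. Hence $R[\varphi]/\mm R[\varphi]$ is a polynomial ring in one variable over $k$.

Choose a valuation $v$ of $K$ which dominates the localization of $R[\varphi]$ at the prime ideal $\mm R[\varphi]$. It is nontrivial, and its residue field is transcendental over $k$. Since $\dim X=2$, it is divisorial. Its center on $X_n$ is the singular point $x_n$ for every $n$. This contradicts Theorem \ref{divisorial}.

So $R$ is a valuation ring. Let $Y\to X_1$ be a resolution of singularities, which exists by \cite{l2}. Then $R$ dominates $\OO_{Y,y}$ for some point $y\in Y$, and $y$ is closed because $R$ has residue field $k$. The ring $\OO_{Y,y}$ is a localization of a finitely generated $k$-algebra. Hence it is dominated by $R_n$ for $n\gg0$.

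Thus $R_n$ is a two-dimensional normal local ring which is birational and essentially of finite type over a two-dimensional regular local ring. Such a ring has a rational singularity \cite[Proposition 1.2]{l1}. By Theorem \ref{rational} and (\ref{base}), the subsequent normalizations change nothing over $x_n$, and $X_{n+s}$ is smooth over $x_n$ for some $s$. This contradicts the choice of $x_{n+s}$.

Hence some $X_n$ is smooth, and all later members of the sequence are equal to it.
\end{proof}

\end{document}
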